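\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathscr O}\newcommand{\X}{\mathscr X}\newcommand{\cZ}{\mathscr Z}
\newcommand{\cE}{\mathscr E}\newcommand{\cL}{\mathscr L}\newcommand{\cH}{\mathscr H}
\newcommand{\G}{\mathrm G}\newcommand{\HH}{\mathrm H}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ba}{\mathbf a}\newcommand{\bn}{\mathbf n}\newcommand{\qq}{\mathbf q}
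\newcommand{\sw}{\mathsf w}\newcommand{\one}{\mathbf 1}\newcommand{\bI}{\mathbf I}
\newcommand{\fd}{\mathfrak d}\newcommand{\fb}{\mathfrak b}\newcommand{\fC}{\mathfrak C}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Integral and finite-slope $p$-adic $L$-functions]{Integral and finite-slope $p$-adic $L$-functions\\ for $\GL_2\times{\rm GU}(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a CM quadratic extension of a totally real field $F$, and let $p$ be any prime. Disegni attached a meromorphic $p$-adic $L$-function to those Hida families for $\GL_{2/F}\times{\rm Res}_{E/F}\GL_1$ that meet the self-dual locus. We show that it exists on every Hida family, and that multiplication by the congruence ideal of the $\GL_2$ factor makes it integral. In particular it has no pole at any classical point, as Disegni expected.

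We then remove the ordinarity assumption. The function exists over the whole cuspidal Hilbert eigenvariety, and it is regular at every regularly refined classical point where the eigenvariety is \'etale over weight space. The finite-slope projection is obtained from a Dwork operator and a Schwarz lemma, without any theory of nearly overconvergent forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the $p$-adic variation of the ratios
\[
\frac{L(1/2,\pi_E\otimes\chi)}{L(1,\pi,\ad)},
\]
where $\pi$ is a cuspidal representation of $\G=\GL_2$ over a totally real field $F$, and $\chi$ is a Hecke character of a CM quadratic extension $E$, of lower weight than $\pi$. We put $\HH={\rm Res}_{E/F}\GL_1$ and $d=[F:\Q]$.

Disegni \cite[Theorem A]{Dis} interpolates these ratios by a meromorphic function on a Hida family for $\G\times\HH$. He assumes that the family has a self-dual point, and he excludes poles at the self-dual classical points of the interpolation range. In \cite[\S 1.2]{Dis} he expects that the assumption is superfluous and that no point of the interpolation range is a pole. In his introduction he also raises the non-ordinary case.

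We prove both expectations, in a stronger, integral form (Theorem \ref{A}), and we extend the result to families of arbitrary finite slope (Theorem \ref{B}). No condition is imposed on $p$, on its behaviour in $F$ or $E$, on the tame ramification, or on the residual representations.

\subsection{Statement of the main results}
We fix an isomorphism $\overline\Q_p\cong\C$ and put $\Sigma={\rm Hom}(F,\C)$. Operations and inequalities on vectors indexed by $\Sigma$ are componentwise, and $a^m=\prod_\tau\tau(a)^{m_\tau}$. Coefficients are taken in a finite extension $L$ of $\Q_p$, with integers $\OO$. We enlarge $L$ when convenient, and we take all families to be geometrically irreducible.

\subsubsection{Refined automorphic representations}
Let $\pi$ be a cuspidal representation of $\G(\A)$ of weight $(w_0,w)$. Thus $\pi_\tau$ is the discrete series of weight $w_\tau\ge2$ with central character $z^{w_0}$. A \emph{refinement} of $\pi$ is a smooth character $\alpha=\otimes_{v|p}\alpha_v$ of $F_p^\times$ such that each $\one_{\OO_v}\alpha_v$ belongs to the Kirillov model of $\pi_v$. Put
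\[
\beta_v=\omega_{\pi,v}|\cdot|\,\alpha_v^{-1},\qquad \alpha^\circ(a)=\alpha(a)\,a^{(w+w_0)/2},\qquad h_v=e(F_v/\Q_p)\,\ord_p\,\alpha^\circ(\varpi_v)\ge0 .
\]
The refinement is \emph{regular} if $\alpha_v\ne\beta_v$ for all $v$, \emph{ordinary} if all $h_v=0$, and of \emph{small slope} if $h_v<\min_{\tau|v}(w_\tau-1)$ for all $v$. If $\alpha_v=\beta_v$ then $2h_v=\sum_{\tau|v}(w_\tau-1)$, so ordinary refinements are regular.

A Hecke character $\chi$ of $E$ has weight $(l_0,l)$ if $\chi_\infty(t)=t^{(l_0+l)/2}\,\bar t^{\,(l_0-l)/2}$. We write $\sigma_\chi$ for its automorphic induction to $\G$, and $k_0=w_0+l_0$. The interpolation range is the one of \cite{Dis}:
\begin{equation}\label{range}
|l_\tau|+|k_0|\le w_\tau-2\qquad\text{for all }\tau\in\Sigma .
\end{equation}

\subsubsection{$L$-values and interpolation factors}
Let $\psi$ be the character of $F\backslash\A$ with $\psi_\infty(x)=e^{2\bpi i\,{\rm Tr}\,x}$. Local factors follow Tate's conventions, with self-dual measures. A superscript $(p)$ removes the factors above $p$ from a completed $L$-function. For $x=(\pi,\alpha)$ regular and $y=\chi$ satisfying \eqref{range}, set
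\begin{equation}\label{Lval}
\cL(x,y)=c_F\; i^{-k_0d}\left[\prod_{v|p}\frac{\gamma(0,\alpha_v^2\omega_{\pi,v}^{-1},\psi_v)}{\gamma(s,\sigma_{\chi,v}\otimes\alpha_v,\psi_v)}\cdot\frac{L^{(p)}(1/2+s,\pi_E\otimes\chi)}{L^{(p)}(1,\pi,\ad)}\right]_{s=0},
\end{equation}
where $c_F=\frac12|D_F|^{-1/2}\prod_{v|p}(1-q_v^{-1})$. This is the value interpolated in \cite{Dis}, times a nonzero algebraic constant depending only on $E/F$ and $p$.\footnote{The archimedean factor is written $i^{k_0d}$ in \cite{Dis}. With our conventions, this corresponds to using $\psi^{-1}$ in the $\gamma$-factors, up to a sign that is constant in families. The distinction vanishes on the self-dual locus.} The choice of $c_F$ matters only for integrality.

\subsubsection{Hida families and Coleman families}\label{fam}
Let $N$ be an ideal of $\OO_F$ prime to $p$. Let $\mathbf T$ be Hida's nearly ordinary cuspidal Hecke algebra of tame level $N$, a finite algebra over the Iwasawa algebra $\Lambda$ of weights. Let $\II$ be the normalisation of a primitive component of $\mathbf T$, and let $\lambda\colon\mathbf T\otimes_\Lambda\II\to\II$ be the resulting map. The \emph{congruence ideal} is
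\[
\fC=\lambda({\rm Ann}(\ker\lambda))\subset\II .
\]
It does not vanish at any classical point. Let $\Gamma$ be the Galois group of the compositum of the $\Z_p$-extensions of $E$, and let $\chi_0$ be a Hecke character of finite order. The \emph{Hida family} attached to $(\II,\chi_0)$ is
\[
\X=\Spec\II[[\Gamma]][1/p],
\]
where a character of $\Gamma$ is understood to be multiplied by $\chi_0$. Up to normalisation and extension of scalars, these are all the Hida families of \cite{Dis}.

Let $\cE$ be the reduced cuspidal Hilbert eigenvariety of tame level $N$, over its $(d+1)$-dimensional weight space $\mathfrak W$ (see \S\ref{secfam}). Let $\X_\G$ be the normalisation of an irreducible component of $\cE$ whose classical points have tame conductor $N$. Let $\Gamma^{\rm alg}\cong\Z_p^{d+1}$ be the quotient of $\Gamma$ cut out by the cyclotomic and anticyclotomic extensions; it equals $\Gamma$ under Leopoldt's conjecture. Let $\X_\HH$ be the open polydisc of twists of $\chi_0$ by characters of $\Gamma^{\rm alg}$. Every algebraic Hecke character lies in such a polydisc. We call $\X=\X_\G\times\X_\HH$ a \emph{Coleman family}.

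A classical point of $\X_\G$ is called \emph{\'etale} if its refinement is regular and $\cE\to\mathfrak W$ is \'etale at it. Every regular point of small slope is \'etale. In both settings, $\X^{\rm cl,wt}$ denotes the set of classical points $(x,y)$ satisfying \eqref{range}.

\subsubsection{Main theorems}

\begin{theoA}\label{A}
Let $\X$ be any Hida family. There is a unique $\cL_p\in{\rm Frac}\,\II[[\Gamma]]$ such that
\[
\fC\cdot\cL_p\subset\II[[\Gamma]]
\]
and $\cL_p(x,y)=\cL(x,y)$ for every $(x,y)\in\X^{\rm cl,wt}$. In particular, $\cL_p$ is regular at $(x,y)$ whenever $x$ is classical.
\end{theoA}

\begin{theoA}\label{B}
Let $\X=\X_\G\times\X_\HH$ be any Coleman family. There is a unique meromorphic function $\cL_p$ on $\X$ with the following properties.
\begin{enumerate}
\item Its polar locus has the form $\mathscr D\times\X_\HH$, and $\mathscr D\subset\X_\G$ contains no \'etale classical point.
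\item $\cL_p(x,y)=\cL(x,y)$ for every $(x,y)\in\X^{\rm cl,wt}$ with $x$ \'etale.
\end{enumerate}
\end{theoA}

Both functions are primitive: no Euler factor is missing at the ramified places. When a Hida family meets the self-dual locus, uniqueness identifies our function with Disegni's, up to the normalisations just described.

We do not prove that every zero of $\fC$ is a pole, and we say nothing about the classical points that are not \'etale. We also do not discuss the smallest possible field $L$.

\subsubsection{Previous related work}
Hida \cite{Hi91} treats the convolution of two nearly ordinary Hilbert families, with imprimitive Euler factors. This covers theta families when $E/F$ splits above $p$. For $F=\Q$, Chen--Hsieh \cite{CH} obtain the primitive function of two Hida families. Loeffler \cite{Loe}, B\"uy\"ukboduk--Lei \cite{BL} and Hao--Loeffler \cite{HL} allow a second factor with no refinement. They also work over $\Q$, with residual hypotheses, and either restrict the tame ramification or remove the bad Euler factors.

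For $F=\Q$, finite-slope Rankin--Selberg functions are due to Urban \cite{Ur14}, Andreatta--Iovita \cite{AI} and Graham--Pilloni--Rodrigues Jacinto \cite{GPR}. These works use nearly overconvergent forms, and the last two iterate the Gauss--Manin connection $p$-adically. Molina \cite{Mo} and Kazi \cite{Kaz} extend that method to triple products over totally real fields, on Shimura curves and for $p$ unramified respectively. We know of no earlier construction covering Theorem \ref{B} for general $F$.

\subsection{Idea of proof, organisation of the paper, and discussion of the method}
As in Hida's work, $\cL_p$ is a coefficient in the spectral expansion of a theta series times an Eisenstein series. We use the $\GL_2\times\GL_2$ integral, following a referee's suggestion recorded in \cite[\S 1.2]{Dis}.

At each bad place $v$ we use two choices of local data. One removes the Euler factor $P_v^{-1}$ of the $L$-function. The other, by the local functional equation, removes the Euler factor $P_v^{*-1}$ of the dual. Since $P_v$ and $P_v^*$ vanish together only in codimension two, the primitive function acquires no new pole. Restoring Euler factors through a functional equation goes back to Schmidt and Hida \cite{Sch,Hi90}; here it is done one place at a time.

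In finite slope, the difficulty is that the kernel $\bI$ is only a family of $q$-expansions, and $U_p$ is not compact on these. What a slope projection really needs is that the series $\sum_m U_p^m\bI\;T^m$ be meromorphic in $T$. We prove this for a general class of bounded families (Theorem \ref{mero}). At classical weights, Dwork's method \cite{Mon}, twisted in the manner of Coleman \cite{Col}, gives an estimate that loses a factor exponential in the weight. A Schwarz lemma absorbs this loss and spreads the estimate to the whole parameter space. No connection has to be iterated, which is why ramification at $p$ plays no role.

Section \ref{s2} contains the preliminaries and Theorem \ref{mero}. In \S\ref{s3} we build the kernel and project it to the given family. In \S\ref{s4} we evaluate the zeta integrals and conclude. Lemma \ref{comp} and \S\ref{secmero} are needed only for Theorem \ref{B}.

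\section{$p$-adic modular forms and their families}\label{s2}

\subsection{Notation and preliminaries}
Let $\fd$ be the different of $F$, let $\eta$ be the character of $E/F$, and let $\OO_p=\OO_F\otimes\Z_p$. We write
\[
\ba(y)=\smat y001,\qquad \bn(x)=\smat1x01,\qquad \sw=\smat01{-1}0,\qquad |m|_1=\sum|m_i| .
\]
The group $K_0(\mathfrak n)\subset\G(\A^\infty)$ consists of the $\smat abcd$ with unit determinant and with $a,d$ integral, $b\in\fd^{-1}$, $c\in\mathfrak n\fd$. Its subgroup $K_1(\mathfrak n)$ is defined by $d\equiv1\bmod\mathfrak n$. With this convention, newvectors have Kirillov functions supported on $\OO_v$, and we normalise them to take the value $1$ at $1$.

The $p$-adic avatar of an algebraic Hecke character $\mu$ is denoted by $\hat\mu$ when it must be distinguished from $\mu$. We normalise $|p|=p^{-1}$ on $L$. A power series over a Banach algebra is \emph{entire} if its radius of convergence is infinite.

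\subsection{Modular forms and their $q$-expansions}
Let $\phi$ be a nearly holomorphic automorphic form of weight $(w_0,w)$. Put $\nu=(w+w_0)/2$ and $Y_\tau=-(4\bpi y_\tau)^{-1}$. For $a\in\A^{\infty,\times}$ and $y\in F_\infty$ totally positive, the $\psi$-Whittaker function of $\phi$ has the form
\[
W_\phi(\ba(ay))=y^\nu e^{-2\bpi{\rm Tr}\,y}\,\mathrm W_\phi(a)(Y)
\]
for a polynomial $\mathrm W_\phi(a)$. The \emph{$p$-adic $q$-expansion} of $\phi$ is
\[
\phi[a]=a_p^\nu\,\mathrm W_\phi(a)(0).
\]
If $t$ is a finite id\`ele with $t_p=1$, the $t$-component of $\phi$ is a classical form $\phi_t=\sum_{b\in F}c_b(Y)q^b$, with $c_b(0)=\phi[bt]$ for $b\neq0$. For $\phi$ of tame level $K_1(N)$ and invariant under $\bn(\fd_p^{-1})$, the exponents lie in $\fb=t^{-1}\OO_F$. For some integer $M$, the form $\phi_t$ is then modular for
\[
\Gamma(\fb,M)=\{\smat abcd\in{\rm SL}_2(F):a\equiv d\equiv1\bmod M,\ b\in\fb^{-1}\fd^{-1},\ c\in M\fb\fd\}.
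\]

The Maass--Shimura operator $\delta_\tau$ acts on $c_b(Y)$ by $\tau(b)+w_\tau Y_\tau-Y_\tau^2\partial_{Y_\tau}$. Hence $(\delta^r\phi)[a]=a_p^r\phi[a]$. If $\phi$ and $\phi'$ have no constant term on $\ba(\A^\times)$, then
\begin{equation}\label{prod}
(\phi\phi')[a]=\sum_{b\in F,\ 0<b<1}\phi[ba]\,\phi'[(1-b)a].
\end{equation}
On forms of tame level $K_1(N)$ and central character $\omega$, the Hecke operators are given, for integral $a$, by
\[
(T_v\phi)[a]=\phi[a\varpi_v]+\omega|\cdot|(\varpi_v)\,\phi[a\varpi_v^{-1}],
\]
where the second term is omitted if $v|Np$. If $x=(\pi,\alpha)$ has tame conductor $N$, let $f_x\in\pi$ be the holomorphic form which is new away from $p$, has Kirillov function $\one_{\OO_p}\alpha$ at $p$, and satisfies $f_x[1]=1$. For $v|p$ its $T_v$-eigenvalue is $\alpha^\circ(\varpi_v)$.

\begin{lemm}\label{dec}
Suppose that $\phi$ has degree at most $(w_\tau-2)/2$ in each $Y_\tau$. Then $\phi=\sum_{0\le2r\le w-2}\delta^r\phi_r$, with $\phi_r$ holomorphic of weight $w-2r$. If $\phi_t$ has coefficients in $\OO[Y]$, then the coefficients of $(\phi_r)_t$ lie in $L$ and have absolute value at most $p^{4|w|_1}$.
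\end{lemm}

\begin{proof}
The decomposition is Shimura's \cite[Lemma 7]{Sh}. For the bound, treat one $\tau$ at a time. Both $\delta$ and $\partial=\partial_Y$ preserve integrality, and $\delta\partial$ acts on $\delta^r\phi_r$ by $r(w-r-1)$. The Lagrange projector onto $\delta^r\phi_r$ therefore has denominator $\prod_{r'\ne r}(r-r')(w-1-r-r')$, which divides $(w!)^2$. Finally $\partial^r\delta^r\phi_r=r!\,(w-2r)\cdots(w-r-1)\,\phi_r$, and this factor also divides $(w!)^2$.
\end{proof}

Let $x$ be regular. Consider the forms as in Lemma \ref{dec} that have tame level $K_1(N)$, are invariant under $\bn(\fd_p^{-1})$, and have the same weight, central character and $\ba(\OO_p^\times)$-character as $f_x$. By strong multiplicity one and regularity, the generalised eigenspace of $f_x$ in this space, for the $T_v$ with $v\nmid N$, is the line spanned by $f_x$. We write $\ell_x(\phi)f_x$ for the projection of $\phi$ to this line.

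\subsection{Families}\label{secfam}
For Hida families we use the control theorem \cite{Hi89}, \cite[\S3]{Hi91}. It says that each component of $\mathbf T$ is finite and surjective over a component of $\Lambda$, and that the fibre of $\mathbf T[1/p]$ at a classical weight with $w\ge2$ is the Hecke algebra of the ordinary cusp forms of that weight. At a classical point of $\II$ the local ring of this fibre is a field. So $\ker\lambda$ vanishes near that point, and $\fC$ does not vanish there, as was claimed in \S\ref{fam}.

The eigenvariety $\cE$ is formed with the $T_v$ for $v\nmid N$. Its weight space $\mathfrak W$ parametrises pairs consisting of a central character $\omega$, in the Zariski closure of the algebraic ones, and a character of $\OO_p^\times$. We use the following standard properties; see \cite{AIP}, \cite{Ur11}, \cite[\S6]{BH} and \cite[\S2]{BDJ}.
\begin{itemize}
\item[(E1)] $\cE$ carries a continuous two-dimensional pseudocharacter $\tr$ of $G_F$ and a continuous character $\alpha^\circ$ of $F_p^\times$, with $|\alpha^\circ(\varpi_v)|\le1$. They give the eigenvalues of the $T_v$, and they separate points. The map $(\omega,\alpha^\circ|_{\OO_p^\times},\alpha^\circ(p))\colon\cE\to\mathfrak W\times\mathbf G_m$ is finite.
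\item[(E2)] Each regular refined representation of small slope and tame conductor dividing $N$ gives a point of $\cE$. If the tame conductor is $N$, then $\cE\to\mathfrak W$ is \'etale there.
\item[(E3)] For every $n$, the points in (E2) with $w-|w_0|\ge n$ are Zariski dense, and they accumulate at each point of locally algebraic weight.
\end{itemize}
A point is \emph{classical} if $(\tr,\alpha^\circ)$ specialises there to the data of a refined representation $x=(\pi,\alpha)$. We then write $V_x$ for the Galois representation of $\pi$, which is absolutely irreducible.

From now on, $(A,R)$ denotes one of the following pairs of normal noetherian domains.
\begin{itemize}
\item \emph{Ordinary case:} $A=\II$ and $R=\II[[\Gamma]]$.
\item \emph{Finite-slope case:} $A$ is the ring of a connected affinoid of $\X_\G$ containing a classical point, and $R$ is the ring of its product with a closed polydisc of $\X_\HH$ centred at $\chi_0$.
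\end{itemize}
By (E1), a Coleman family is an increasing union of such products. In both cases the regular classical points with $w-|w_0|\ge n$ are Zariski dense in $\Spec A$, for every $n$.

\begin{lemm}\label{tame}
Let $v\nmid p\infty$. The conductor of $\pi_v$ and the degree of $L(s,\pi_v)$ are the same at all classical points of $A$, and $L(1,\pi_v,\ad)^{-1}$ is interpolated by an element of $A$. There are $P_v,P_v^*\in R$ and $\varepsilon_v\in R[1/p]^\times$ whose classical values are
\[
L(\tfrac12,\pi_v\times\sigma_{\chi,v})^{-1},\qquad L(\tfrac12,\pi_v^\vee\times\sigma_{\chi,v}^\vee)^{-1},\qquad\varepsilon(\tfrac12,\pi_v\times\sigma_{\chi,v},\psi_v).
\]
The elements $P_v$ and $P_v^*$ have no common classical zero and lie in no common prime of height one. A prime of height one containing $p$ does not contain $P_v$.
\end{lemm}

\begin{proof}
Let $A'$ be the normalisation of $A$ in a large finite Galois extension of its fraction field. The Galois representation of the family has a Weil--Deligne representation at $v$ over ${\rm Frac}\,A'$ (cf.\ \cite[\S7.8]{BC}). Its Frobenius semisimplification is a sum of terms ${\rm Sp}(m)\otimes r\otimes\mu$, with $r$ defined over $L$ and $\mu$ an unramified character valued in $A'^\times$.

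We claim that this decomposition specialises to the one for $V_x$ at each classical point. Traces show this apart from the monodromy. If the generic monodromy vanishes, then $\tr(gh)=\tr(g)$ for all $g\in G_F$ and all $h$ in an open subgroup of inertia. As $V_x$ is absolutely irreducible, its monodromy vanishes too. If the generic monodromy is nonzero, the two characters of $V_x$ at $v$ have ratio $|\cdot|^{\pm1}$. As $\pi_v$ is infinite-dimensional, local-global compatibility shows that it is special.

The usual formulas for local factors now give the required elements over $A'$. They are Galois invariant, since their classical values are, and so they descend to $A$.

Split off the cyclotomic variable $T$, so that $R$ is a power series ring or a Tate algebra in $T$ over a ring $R'$. Then $P_v=\mathsf P(X)$ and $P_v^*=\mathsf P^*(X^{-1})$. Here $\mathsf P,\mathsf P^*$ are polynomials over $R'$ with constant term $1$, and $X=(1+T)^{c}$ with $0\ne c\in\Z_p$. At a classical point, $\pi_v$ is generic unitary and $\sigma_{\chi,v}$ is tempered, up to twist. So $L(s,\pi_v\times\sigma_{\chi,v})$ and $L(1-s,\pi_v^\vee\times\sigma^\vee_{\chi,v})$ have no common pole. Hence there is no common classical zero, and the resultant is a nonzero element of $R'\cap(P_v,P_v^*)$.

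A prime of height one of $R$ that contains a nonzero element of $R'$ has the form $\mathfrak p'R$. It cannot contain $P_v$, because $X$ is a non-constant power series modulo $\mathfrak p'$, hence transcendental over $R'/\mathfrak p'$. This proves the last two assertions.
\end{proof}

The next lemma says that \'etale points have no companion points. The idea is due to Bergdall \cite{Ber}; see also Hsu \cite{Hsu}. We give the argument in order to cover arbitrary level at $p$.

\begin{lemm}\label{comp}
Let $x$ be an \'etale classical point and let $0\ne r\in\N^\Sigma$. There is no $x'\in\cE$ with $\tr_{x'}=\tr_x$ and $\alpha^\circ_{x'}(a)=\alpha^\circ_x(a)a^{-r}$.
\end{lemm}

\begin{proof}
Choose $\tau$ with $r_\tau>0$, and let $v|p$ be its place. Near $x$ and $x'$, the pseudocharacter is the trace of a representation. Let $D$ be its $(\varphi,\Gamma)$-module at $v$, over the Robba ring $\mathcal R$. At a regular classical point, local-global compatibility \cite{Sk} shows that $D$ is de Rham and that ${\rm Hom}(\mathcal R(\alpha_v^\circ),D[1/t])$ is a line. The saturated submodule that it defines is $\mathcal R(\alpha_v^\circ a^{-r'})$, with $r'_{\tau'}\in\{0,w_{\tau'}-1\}$. Its slope is non-negative, so $r'=0$ at points of small slope.

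By (E3) and \cite[Theorem 6.3.9]{KPX}, after a proper birational base change there is, locally, a map $\mathcal R(\alpha_v^\circ)\to D$ that is nonzero in every fibre. Applying this at $x'$ shows that every map $\mathcal R(\alpha^\circ_{x,v})\to D_x$ is divisible by $t_\tau$.

Since $x$ is \'etale, there is a smooth curve through $x$ that lifts to the modification and along which $dw_\tau\ne0$. Restrict to its first-order neighbourhood, and let $\tilde w_\tau\ne w_\tau$ be the weight, an element of $L[\epsilon]$. We get an invariant vector $e$ of $D\otimes\mathcal R(\alpha_v^\circ)^{-1}$, whose reduction modulo $\epsilon$ is nonzero and divisible by $t_\tau$.

Let $D^+$ be the $\tau$-part of $D^+_{\rm dif}$ of this module. Its Sen weights are $0$ and $1-\tilde w_\tau$. The generalised kernel $M$ of the connection $\nabla$ on $D^+$ is therefore free of rank two. It has the summand $M'=M\cap tD^+$, of rank one, on which $\nabla=w_\tau-\tilde w_\tau$. Since $D_x$ is de Rham, $\nabla M\subset\epsilon M$. Now $e=e'+\epsilon e''$ with $e'$ a generator of $M'$ and $e''\in M$. Thus $0=\nabla e=(w_\tau-\tilde w_\tau)e'$, a contradiction.
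\end{proof}

\subsection{A meromorphy theorem}\label{secmero}
Let $\varpi$ be a uniformiser of $\OO$ and $\qq=|\OO/\varpi|$. Fix a fractional ideal $\fb$ prime to $p$ and an integer $M$. On series $f=\sum_{b\in\fb}f_bq^b$ we put
\[
Uf=\sum f_{\qq b}q^b,\qquad Vf=\sum f_bq^{\qq b},\qquad \mathrm d^rf=\sum b^rf_bq^b,\qquad|f|=\sup|f_b| .
\]
For a series $G=\sum G_mT^m$ and $\mathsf R>0$, put $|G|_{\mathsf R}=\sup|G_m|\mathsf R^m$. In this subsection, \emph{form} means a holomorphic form on $\Gamma(\fb,M)$ with coefficients in $L$.

\begin{prop}\label{dwork}
For every large integer $e$, there is an entire series $P_0(w,T)$ over the polydisc $|w_\tau|\le p^{e-3}$, with constant term $1$ and coefficients bounded by $1$, and with the following property. There is a constant $C$, and for each $\mathsf R$ a constant $C_{\mathsf R}$, such that every form $f$ of weight $w\in\N^\Sigma$ satisfies
\[
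\Bigl|P_0(w,T)\sum_{m\ge0}U^mf\;T^m\Bigr|_{\mathsf R}\le C_{\mathsf R}\,C^{|w|_1}\,|f| .
\]
\end{prop}

The essential point is that $C$ does not depend on $\mathsf R$.

\begin{proof}
\emph{Step 1: an affine chart.} We may assume that $M=M_0p^e$, with $M_0\geq5$ prime to $p$. Let $X/\OO$ be the moduli scheme of suitably polarised Hilbert--Blumenthal abelian varieties with an embedding of $\mu_M\otimes\fd^{-1}$; its complex fibre is the modular variety of $\Gamma(\fb,M)$. It is smooth of relative dimension $d$. Its fibres are geometrically irreducible, and its special fibre is ordinary. These facts hold for every $p$ \cite[\S\S4--5]{DR}, \cite[Chapter I]{Ka}.

Order $\fb$ by a generic positive combination of the real embeddings. Let $\mathscr N$ be the ring of series over $\OO$ which, modulo each power of $\varpi$, have only finitely many terms below any given bound. It is a complete discrete valuation ring, on which $U$ and $V$ act, and
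\begin{equation}\label{UV}
U(V(f)g)=f\,U(g).
\end{equation}
Let $\Spec B\subset X$ be an affine open meeting the special fibre. By the $q$-expansion principle, the Tate object gives an isometric embedding of the $p$-adic completion $\hat B$ into $\mathscr N$.

The level structure trivialises each Hodge line bundle $\underline\omega_\tau$ modulo $p^e$. After shrinking, $\underline\omega_\tau$ thus has a generator over $B$ whose expansion $g_\tau$ is $\equiv1\bmod p^e$. Division by the connected part of the $\qq$-torsion lifts the $\qq$-Frobenius, and it acts on expansions by $V$. Hence
\[
V\hat B\subset\hat B,\qquad \epsilon_\tau:=g_\tau/Vg_\tau\in1+p^e\hat B .
\]
Finitely many elements $b_i\in B$ generate $\hat B$ over $V\hat B$, because this is true modulo $\varpi$; they continue to do so when we shrink $B$. Each $Ub_i$ is a modular function of the same level with integral expansion. So after shrinking once more we have $Ub_i\in B$, and then $U\hat B\subset\hat B$ by \eqref{UV}.

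Write $B=\OO[x_1,\dots,x_n]$. Let $\OO[X]^\dagger$ be the ring of overconvergent series in $n$ variables over $\OO$, and let $B^\dagger\subset\hat B$ be its image. Any $b\in\hat B$ algebraic over ${\rm Frac}\,B$ lies in $B^\dagger$. Indeed, Bosch's approximation theorem \cite{Bo}, \cite[\S2.4]{vdP} says that a solution in $\OO\langle X\rangle$ of polynomial equations over $\OO[X]^\dagger$ is a limit of solutions in $\OO[X]^\dagger$. Thus $b$ is a limit of roots in $B^\dagger$ of its own equation, which has only finitely many roots in $\hat B$.

Images of modular functions under $U$ or $V$ are modular functions of some level, and so are the $\epsilon_\tau$. They are therefore algebraic over ${\rm Frac}\,B$. So there are $h_j,h'_\tau,u_i\in\OO[X]^\dagger$ with
\[
Vx_j=x_j^\qq+\varpi h_j(x),\qquad\epsilon_\tau=1+p^eh'_\tau(x),\qquad U(x^i)=u_i(x)\quad(i\in\{0,\dots,\qq-1\}^n).
\]

\emph{Step 2: a compact operator.} Let $\mathscr T_\rho$ be the Tate algebra over $L$ of radius $\rho$ in the $X_j$, and put $\sigma(X_j)=X_j^\qq+\varpi h_j$. Take $\rho\in p^\Q$ with $\rho\ge1$, so close to $1$ that $\|\varpi h_j\|_\rho<1$, $\|h'_\tau\|_\rho\le p$ and $u_i\in\mathscr T_{\rho^\qq}$. The map
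\[
\bigoplus_i\mathscr T_{\rho^\qq}\to\mathscr T_\rho,\qquad(G_i)\mapsto\sum_i\sigma(G_i)X^i
\]
is an isometric isomorphism for the norm $\max\|G_i\|\rho^{|i|_1}$. This is clear if all $h_j=0$, and in general it follows because the perturbation has norm less than $1$. Define $\tilde U(\sum\sigma(G_i)X^i)=\sum G_iu_i$. By \eqref{UV} this lifts $U$, and it maps $\mathscr T_\rho$ continuously to $\mathscr T_{\rho^\qq}$. For $|w_\tau|\le p^{e-3}$ put
\[
\tilde U_w(G)=\tilde U\Bigl(G\cdot\exp\sum_\tau w_\tau\log(1+p^eh'_\tau)\Bigr).
\]
For $\rho>1$ this is an analytic family of compact operators on $\mathscr T_\rho$; fix such a $\rho$. Let $P_0(w,T)=\det(1-T\tilde U_w)$. The case of radius $1$ shows that the matrix of $\tilde U_w$ on monomials has entries bounded by $1$, so the same holds for the coefficients of $P_0$. The Fredholm resolvent $P_0(w,T)\sum\tilde U_w^mT^m$ is entire, uniformly in $w$ \cite[Proposition 10]{Se}, \cite[\S3]{Bu}. For integral $w$, \eqref{UV} gives
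\[
U^m\bigl(g^w\,G(x)\bigr)=g^w\,(\tilde U_w^mG)(x).
\]
It remains to write $f/g^w=G(x)$ with $\|G\|_\rho\le C^{1+|w|_1}|f|$.

\emph{Step 3: the size of a classical form.} Let $B_m\subset B$ be the image of the polynomials of degree at most $m$. We have $f/g^w\in B_L$. Let $Z$ be the normalisation of the closure of $\Spec B_L$ in $\mathbf P^n$, and let $H$ be the hyperplane at infinity. The form $f$ extends to a section of $\underline\omega^w$ on a toroidal compactification. So the pole order of $f/g^w$ along each component of $H$ in $Z$ is $O(|w|_1)$. As $\bigoplus_mH^0(Z,mH)$ is a finite module over $\bigoplus_mB_m\otimes L$, we get $f/g^w\in B_m\otimes L$ with $m=O(1+|w|_1)$.

To bound the coefficients we use the Izumi--Rees theorem \cite{Re}, \cite{HS}, \cite[\S1]{RS}. It says that on an excellent, analytically irreducible local domain $(S,\mathfrak m)$, each divisorial valuation centred at $\mathfrak m$ is at most a constant times the $\mathfrak m$-adic order.

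Take for $S$ the localisation of $\bigoplus B_mt^m=\OO[t,x_1t,\dots,x_nt]$ at its homogeneous maximal ideal. It has dimension $d+2$, and its completion $\prod B_mt^m\subset B[[t]]$ is a domain. The valuation $\sum b_mt^m\mapsto\min(\ord_\varpi b_m+m)$ is centred at $\mathfrak m$. Its residue field has transcendence degree $d+1$, so it is divisorial. If $b\in B_m\setminus\varpi B_m$, then $bt^m$ has $\mathfrak m$-adic order $m$, and therefore $\ord_\varpi b=O(m)$.

So $f/g^w=G(x)$ for a polynomial $G$ of degree at most $m$, with coefficients bounded by $p^{O(m)}|f|$. This is the required estimate.
\end{proof}

\begin{theo}\label{mero}
Let $\cZ$ be the open unit polydisc of dimension $n$, let $w\colon\cZ\to\mathbf A^\Sigma$ be an analytic map to affine space, and let $\mathbf f=\sum_{b\in\fb}\mathbf f_bq^b$ with $\mathbf f_b\in\OO(\cZ)$ bounded by $1$. Let $\gamma$ be a map from the closed $n$-dimensional polydisc of radius $p^2$ to $\cZ$, \'etale at the origin.

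Suppose that there is a constant $C$ with the following property. For each $k\in\N^n$, the weight $w=w(\gamma(k))$ lies in $\N^\Sigma$, satisfies $|w|_1\le C(1+|k|_1)$, and
\[
\mathbf f(\gamma(k))=\sum_{0\le2r\le w}\mathrm d^rf_r
\]
for forms $f_r$ of weight $w-2r$ with $|f_r|\le C^{1+|k|_1}$.

Then for each affinoid $\cZ'\subset\cZ$ there is an entire series $P(w,T)$ with constant term $1$, over a polydisc containing $w(\cZ')$, such that
\[
P(w,T)\sum_{m\ge0}\mathbf f_{\qq^mb}\,T^m
\]
is entire over $\cZ'$ for every $b$.
\end{theo}

\begin{proof}
Centre $\cZ$ at $\gamma(0)$, and let $\cZ_\rho$ be the closed polydisc of radius $\rho$. Choose $\rho_1<\rho_2<1$ such that $\cZ_{\rho_1}$ contains $\cZ'$ and the image of $\gamma$. Choose $e$ such that $|w_\tau|\le p^{e-3}$ on $\cZ_{\rho_2}$. With $P_0$ as in Proposition \ref{dwork}, put
\[
P(w,T)=\prod_{r\in\N^\Sigma}P_0(w-2r,\qq^{|r|_1}T).
\]
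This product is entire, its coefficients are bounded by $1$, and its subproducts are uniformly bounded for each $|\cdot|_{\mathsf R}$. Let $G_m$ be the coefficient of $T^m$ in the series of the statement. Then $\|G_m\|_{\rho_2}\le1$. Since $U\mathrm d^r=\qq^{|r|_1}\mathrm d^rU$, Proposition \ref{dwork} applied to each $f_r$ gives
\begin{equation}\label{est}
|G_m(\gamma(k))|\le C_{\mathsf R}\,C_1^{|k|_1}\,\mathsf R^{-m}\qquad(k\in\N^n),
\end{equation}
with $C_1\ge1$ independent of $\mathsf R$.

Fix an integer $K\geq1$. Let $G$ be the truncation of $G_m\circ\gamma$ in degrees less than $Km$. As $G_m\circ\gamma$ is bounded by $1$ on the polydisc of radius $p^2$, it differs from $G$ by at most $p^{-2Km}$ on the unit polydisc. Take $\mathsf R=(C_1p^2)^K$ in \eqref{est}. We find $|G(k)|\le C_Kp^{-2Km}$ for $|k|_1<Km$, with $C_K$ independent of $m$. The coefficients of $G$ on the binomial polynomials $\binom kj$ are integral combinations of these values, and $\binom kj$ has Gauss norm at most $p^{|j|_1}$. Hence $G_m\circ\gamma$ is $O(p^{-Km})$ on the unit polydisc.

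The image of the unit polydisc contains some $\cZ_{\rho_0}$, because $\gamma$ is \'etale at the origin. The function $\log\|G_m\|_\rho$ is convex in $\log\rho$. So there is $\vartheta>0$, depending only on the three radii, such that
\[
\|G_m\|_{\rho_1}\le\|G_m\|_{\rho_0}^\vartheta\,\|G_m\|_{\rho_2}^{1-\vartheta}=O(p^{-\vartheta Km}).
\]
As $K$ is arbitrary, the series is entire.
\end{proof}

\section{Theta--Eisenstein family}\label{s3}

\subsection{Theta and Eisenstein series}\label{data}
The parameter of the kernel is a quadruple $z=(\omega,\chi,\kappa_1,\kappa_2)$. Here $\omega$ and $\chi$ are $p$-adic Hecke characters of $F$ and $E$, the tame conductor of $\omega$ divides $N$, and $\kappa_1,\kappa_2$ are characters of $\OO_p^\times$. We let $z$ vary in one connected component of the space of such quadruples, with Iwasawa algebra $\Lambda'$. On it, the restrictions of $\omega$ and $\chi$ to the units away from $p$ are constant.

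Suppose that $\omega$ is algebraic with $\omega_\infty(a)=a^{w_0}$, that $\chi$ has weight $(l_0,l)$, and that $\kappa_i(a)=\kappa_i^\sm(a)a^{\nu_i}$ with $\kappa_i^\sm$ smooth and $\nu_i\in\Z^\Sigma$. We call $z$ \emph{admissible} if
\[
j:=\nu_1-\tfrac12(|l|+l_0)-w_0-1\ge0,\qquad k:=\nu_2-\max(0,-k_0)\ge0 .
\]
For such $z$, put
\[
w_1=|l|+1+2j,\qquad w_2=|k_0|+1+2k,\qquad w=w_1+w_2=2(\nu_1+\nu_2)-w_0,
\]
\[
\sigma=\sigma_\chi\otimes\omega|\cdot|^{1/2},\qquad\xi=\eta\,\omega^{-1}\chi^{-1}|_{\A^\times}.
\]
The central character of $\sigma$ is $\xi^{-1}\omega|\cdot|$. Let $I_s$ and $\tilde I_s$ be the spaces of functions on $\G$ which transform on the left under $\smat a*0d$ by, respectively,
\[
\xi(d)|d|^{-1}|a/d|^s\qquad\text{and}\qquad\xi(a)|d|^{-1}|a/d|^{-s}.
\]
They are induced from the same two characters, in opposite orders. For a local section $f$, let $W_f(g)=\int f(\sw\bn(x)g)\psi_v(-x)\,dx$.

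Let $S$ be a finite set of places $v\nmid p\infty$, containing those that divide $N\fd$ and those where $E/F$ or $\chi$ ramifies. Fix a subset $J\subset S$ and a large integer $n$. We choose $W_v^\theta$ in the Whittaker model of $\sigma_v$, and $f_v\in I_{s,v}$, as follows.
\begin{itemize}
\item For $v\notin S$ with $v\nmid p\infty$, both are spherical, and $W_v^\theta(1)=W_{f_v}(1)=1$.
\item For $v\in S\setminus J$, the Kirillov function of $W^\theta_v$ is $\one_{\OO_v^\times}$. The section $f_v$ is $1$ on $K_1(\varpi_v^n)$, and it vanishes outside the product of the Borel subgroup with this group.
\item For $v\in J$, the Kirillov function of $W_v^\theta$ is $\one_{\OO_v^\times}\xi^{-1}$. Let $\tilde f_v\in\tilde I_{s,v}$ be $\xi\circ\det$ on $K_1(\varpi_v^n)$, with the same support as above. We define $f_v$, meromorphically in $s$, by $W_{f_v}=W_{\tilde f_v}$.
\item For $v|p$, the Kirillov function of $W_v^\theta$ is $\one_{\OO_v^\times}\kappa_1^\sm$. The section $f_v$ is supported in the big cell, and
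\[
\int f_v(\sw\bn(x))\psi_v(-xy)\,dx=\varphi_v(y):=\one_{\OO_v^\times}(y)\,\kappa_2^\sm\xi^{-1}(y).
\]
Thus $W_{f_v}(\ba(y))=\one_{\OO_v^\times}(y)\kappa_2^\sm(y)$.
\item For $v|\infty$, we drop the index $\tau$. The vector $W_v^\theta$ has weight $w_1$, and $W_v^\theta(\ba(y))\sim y^{\nu_1}e^{-2\bpi y}$ as $y\to+\infty$. The section $f_v$ has weight $w_2$, and
\begin{equation}\label{finf}
f_v(1)=(2i)^{-w_2}\bpi^{-m}\Gamma(m),\qquad m=\nu_2+k_0+1\ge1 .
\end{equation}
\end{itemize}
At $v|\infty$ and $s=0$ we have $f_v(\sw\bn(x))=(-1)^{w_2}f_v(1)(x+i)^{-m}(x-i)^{\nu_2}$. Shifting the contour shows that $W_{f_v}(\ba(y))=0$ for $y<0$. For $y>0$, the residue at $-i$ gives $y^{\nu_2}e^{-2\bpi y}$ times a polynomial in $Y$ of degree $k$ with constant term $1$.

Let $\Eis_s$ be the Eisenstein series of $\otimes f_v$. Its Whittaker function is entire in $s$. Its constant term vanishes at each $g$ with $g_p$ upper triangular, since $f_v(1)=\varphi_v(0)=0$ for $v|p$. Such $g$ are dense in $\G(F)\backslash\G(\A)$. The leading coefficient of $\Eis_s$ at a pole would therefore vanish, so $\Eis_s$ is entire. By the same density, $\Eis=\Eis_0$ is $\delta^k$ of a holomorphic form.

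Let $\theta$ be the automorphic form with Whittaker function $\otimes W_v^\theta$. It is $\delta^j$ of a holomorphic form. It is cuspidal unless $\chi$ factors through the norm, in which case $l=0$ and $\theta$ is an Eisenstein series to which the previous paragraph applies.

The product $\theta\,\Eis$ has weight $(w_0,w)$ and central character $\omega$. By the theory of newvectors, it is invariant under $K_1(\varpi_v^n)$ for $v\in S$, once $n$ is large; the bound on $n$ is uniform in $z$. It is then invariant under $K_v'=K_1(N)_v\cap K_0(\varpi_v^n)$. We define a form of tame level $K_1(N)$ by
\[
I_J(z)=\sum_{g\in\prod_{v\in S}K_1(N)_v/K'_v}g\theta\cdot g\Eis .
\]
Its degree in $Y$ is at most $j+k\le(w-2)/2$.

\subsection{Interpolation of the $q$-expansions}

\begin{lemm}\label{interp}
There are elements $\bI_J[a]\in\Lambda'$, for $a\in\A^{\infty,\times}$, which specialise to $I_J(z)[a]$ at every admissible $z$. If $z$ is admissible and defined over $L$, the components $I_J(z)_t$ have coefficients in $\OO[Y]$.
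\end{lemm}

\begin{proof}
For $g\in\G(F_S)$ we have
\[
(g\theta)[a]=\one_{\OO_p^\times}(a_p)\,\kappa_1(a_p)\prod_{v\nmid p\infty}W_v^\theta(\ba(a_v)g_v),
\]
and similarly for $g\Eis$, with $\kappa_2$ and $W_{f_v}$. We claim that each local factor is interpolated by an element of $\Lambda'$.

Put $\chi'=\chi\cdot(\omega|\cdot|)\circ N_{E/F}$. For $v\notin S$, the factors are $\sum_{N\mathfrak A=(a_v)}\chi'(\mathfrak A)$ and $\sum_{\mathfrak a|a_v}\xi(\mathfrak a)$.

For $v\in S$, the sections $f_v$ (if $v\notin J$) and $\tilde f_v$ (if $v\in J$) have values in $\Lambda'$ at $s=0$. Their Jacquet integrals stabilise on compact sets, and the volumes that occur are powers of $q_v^{1/2}$. The same argument treats $W_v^\theta$ when $v$ splits in $E$, because $W_v^\theta$ is then the Jacquet integral of a $\Lambda'$-valued section supported in the big cell.

When $v$ is nonsplit, write $W_v^\theta(\ba(uNx))=\chi'(x)\phi_u(x)$, for $u$ in a set of representatives of $F_v^\times/NE_v^\times$. The $\phi_u$ are $\Lambda'$-valued Schwartz functions on $E_v$. The group ${\rm SL}_2(F_v)$ acts on them by Weil representations \cite[\S\S1, 4]{JL}, whose formulas involve only roots of unity and powers of $q_v^{1/2}$. For fixed $g$, finitely many roots of unity occur in each of these cases. This proves the claim.

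The first assertion now follows from \eqref{prod}, in which the sum is finite. For the second, apply the claim to the holomorphic forms underlying $g\theta$ and $g\Eis$, and recall that $\delta$ preserves integrality.
\end{proof}

Let $\cZ$ be a component of the locus where $\omega$ and $\chi$ lie in the Zariski closure of the algebraic characters. It is an open polydisc of dimension $3d+2$. The exponents $(w_0,l_0,l,\nu_1,\nu_2)$, being derivatives of characters, extend to analytic functions on $\cZ$, and they are local coordinates everywhere. In particular $w$ is an analytic function on $\cZ$. We view $\qq$ as an element of $F_p^\times$.

\begin{prop}\label{kermero}
For each affinoid $\cZ'\subset\cZ$ there is an entire series $P(w,T)$, with constant term $1$, such that $P(w,T)\sum_m\bI_J[\qq^ma]\,T^m$ is entire over $\cZ'$ for all $J$ and all integral $a$.
\end{prop}

\begin{proof}
Units of $\A^{\infty}$ act on $\bI_J[a]$ through $\kappa_1\kappa_2$. So it suffices to apply Theorem \ref{mero} to the finitely many series $\sum_b\bI_J[bt]q^b$, with $t$ running through representatives of the narrow class group, and to multiply the resulting series $P$.

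Pick an admissible $z_0\in\cZ$ with $l\geq0$ and $k_0\ge0$. Consider the open cone
\[
l>0,\qquad k_0>0,\qquad\nu_1>\tfrac12(l+l_0)+w_0,\qquad\nu_2>0 .
\]
Pick locally algebraic quadruples $z_1,\dots,z_{3d+2}$ whose exponents are linearly independent and lie in this cone. After replacing them by suitable powers, they are so close to the trivial quadruple that $\gamma(k)=z_0\prod z_i^{k_i}$ defines a map to $\cZ$ on the polydisc $|k_i|\le p^2$. This map is \'etale at the origin.

For $k\in\N^{3d+2}$, the point $\gamma(k)$ is admissible and its weight is $O(1+|k|_1)$. The conductors at $p$ of its smooth characters are bounded independently of $k$, hence so is the level of $I_J(\gamma(k))$. Lemmas \ref{interp} and \ref{dec} give the remaining hypothesis of Theorem \ref{mero}.
\end{proof}

\subsection{Projection to a family}\label{secproj}
Let $(A,R)$ be as in \S\ref{secfam}. We add an auxiliary variable $\kappa$, a character of $\OO_p^\times$ in the identity component. In the finite-slope case, $\kappa$ is restricted to a closed polydisc centred at $1$. Let $\tilde R$ be the resulting ring. We pull back $\bI_J$ to $\tilde R$ along
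\[
(x,y,\kappa)\mapsto z=(\omega_x,\chi_y,\kappa_1,\kappa_2),\qquad\kappa_1=\kappa\cdot\widehat{\omega_x|\cdot|}\big|_{\OO_p^\times},\qquad\kappa_1\kappa_2=\alpha_x^\circ|_{\OO_p^\times}.
\]
Then $w(z)$ is the weight of $x$. Let $\kappa$ have exponent $\nu$. A classical triple is admissible exactly when
\[
j=\nu-\tfrac12(|l|+l_0)\ge0\qquad\text{and}\qquad |l|+|k_0|+2j\le w-2 .
\]
Each point of $\X^{\rm cl,wt}$ thus extends to an admissible triple, provided the polydiscs are large enough.

Call a triple \emph{good} if it is admissible, $x$ is regular, $l>0$, and $w$ exceeds a given bound. For a good triple, $I_J(z)$ is cuspidal. Good triples are Zariski dense. Indeed, the pairs $(y,\kappa)$ with $l>0$ and $j\ge0$ are dense, and each of them forms a good triple with every regular $x$ for which $w-|w_0|$ is large.

\begin{prop}\label{proj}
There are $0\ne c\in A$ and $\Phi_J\in\tilde R$, for $J\subset S$, such that
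\begin{equation}\label{Phi}
\Phi_J(x,y,\kappa)=c(x)\,\ell_x(I_J(z))
\end{equation}
at each admissible triple with $x$ regular and $c(x)\ne0$. Moreover:
\begin{enumerate}
\item in the ordinary case, $c$ can be any nonzero element of $\fC$;
\item in the finite-slope case, if $x_0$ is an \'etale classical point, we can have $c(x_0)\ne0$ after shrinking ${\rm Sp}\,A$ around $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cH$ be the polynomial $A$-algebra on the $T_v$, where we omit the $v|N$ in the finite-slope case. It acts on $q$-expansions over $\tilde R$, and it has an eigenvalue map $\lambda\colon\cH\to A$. Let $U$ be the operator $\phi[a]\mapsto\phi[\qq a]$. In each case we construct a projection $\mathbf e\bI_J$ and an element $h\in\cH$, we put $\Phi_J=(h\,\mathbf e\bI_J)[1]$, and we check \eqref{Phi} at good triples.

\emph{Ordinary case.} The sequence $U^{m!}\bI_J[a]$ converges at every good triple. As $\tilde R$ is compact and these points are Zariski dense, it converges in $\tilde R$. Call the limit $\mathbf e\bI_J[a]$. At an admissible triple, $\mathbf e\bI_J$ gives the ordinary projection of $I_J(z)$. By Lemma \ref{dec} this is holomorphic, and it is cuspidal at good triples. Given $c\in\fC$, let $h$ lift an element of ${\rm Ann}(\ker\lambda)$ with $\lambda(h)=c$. On ordinary cusp forms of the weight of $x$, the operator $h$ is $c(x)$ times the projection to $f_x$. So \eqref{Phi} holds at good triples.

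\emph{Finite-slope case: the projection.} Let $u=\alpha^\circ(\qq)\in A^\times$. Proposition \ref{kermero} gives a series $P$, which is entire over $A$ because $w$ depends only on $x$. Multiply it by $1-uT$. We choose a factorisation $P=QP'$ and a nonzero $D\in A\cap(Q,P')$, where $Q$ is a polynomial divisible by $1-uT$, with $Q(0)=1$ and unit leading coefficient.

In general we take for $Q$ the largest power $(1-uT)^{m}$ dividing $P$, and $D=P'(u^{-1})^m$. For part 2 we take instead a slope factorisation on a neighbourhood of $x_0$ \cite[\S4]{Bu}, and $D=1$.

For integral $a$, Euclidean division gives
\[
D\sum_m\bI_J[\qq^ma]\,T^m=\frac{G_a}{Q}+\frac{G'_a}{P'},
\]
where $G_a$ is a polynomial of degree less than $\deg Q$ and $G'_a$ is entire. Put $\mathbf e\bI_J[a]=G_a(0)$. At an admissible triple with $D(x)\ne0$, the form $I_J(z)$ lies in a finite-dimensional $U$-stable space. The left-hand side is then a rational function, and $G_a/Q$ is the sum of its polar parts at the zeros of $Q$. Thus $\mathbf e\bI_J$ specialises to $D(x)$ times the projection of $I_J(z)$ to the \emph{$Q$-part}, that is, to the generalised eigenspaces of $U$ for the reciprocal roots of $Q(x,T)$.

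\emph{Finite-slope case: the Hecke operator.} Let $\mathscr F$ be the space of triples $(x,r,x')\in{\rm Sp}\,A\times\N^\Sigma\times\cE$ such that
\[
\omega_{x'}=\omega_x,\qquad\alpha^\circ_{x'}(a)a^r=\alpha_x^\circ(a)\ \text{ for }a\in\OO_p^\times,\qquad Q\bigl(x,\alpha_{x'}^\circ(\qq)^{-1}\qq^{-|r|_1}\bigr)=0 .
\]
The roots of $Q$ are bounded on ${\rm Sp}\,A$. So by (E1) only finitely many $r$ occur, and $\mathscr F$ is finite over $A$. Send $T_v$ to its eigenvalue at $x'$, multiplied by $\varpi_v^r$ if $v|p$. Let $\mathbb T$ be the image of $\cH$ in $\OO(\mathscr F^{\rm red})$. It is a finite reduced $A$-algebra, and $\lambda$ factors through it by the section $x\mapsto(x,0,x)$. Hence $\ker\lambda$ is a minimal prime of $\mathbb T$. Choose $h$ in all the other minimal primes, with $\lambda(h)\ne0$, and put $c=D\lambda(h)$.

At a good triple, each eigensystem in the $Q$-part of $I_J(z)$ is that of some $\delta^r\phi$, with $\phi$ a holomorphic cusp form. Both $r$ and the slope of $\phi$ are bounded. If the weight is large, $\phi$ is therefore regular and of small slope. So $\cH$ acts semisimply, and by (E2) each eigensystem comes from $\mathscr F$. Consequently $h$ acts as $\lambda(h)(x)$ times the projection to $f_x$, which gives \eqref{Phi}.

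Now let $x_0$ be \'etale. By Lemma \ref{comp} and (E1), the only point of $\mathscr F$ with the eigensystem of $x_0$ over $x_0$ is $(x_0,0,x_0)$. Near this point $\mathscr F\to{\rm Sp}\,A$ is unramified, so the section is open. Its image in $\Spec\mathbb T$ therefore lies on no other component, and we can choose $h$ with $\lambda(h)(x_0)\ne0$.

\emph{From good triples to all triples.} In both cases, density gives
\[
(h'h\,\mathbf e\bI_J)[1]=\lambda(h')\,\Phi_J\qquad\text{for all }h'\in\cH .
\]
Given an admissible triple with $x$ regular and $c(x)\ne0$, choose $h'$ acting as the projection to $f_x$ on a finite-dimensional Hecke module that contains $I_J(z)$ and $f_x$. Specialising the identity gives \eqref{Phi}.
\end{proof}

\section{Zeta integrals}\label{s4}

Until \S\ref{secL}, we fix an admissible triple with $x=(\pi,\alpha)$ regular, and we compute $\ell_x(I_J(z))$. Additive measures are self-dual. The measure $d^\times y$ gives volume $1$ to $\OO_v^\times$, and it is $dy/|y|$ at infinity.

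\subsection{Petersson product}
For Whittaker functions $W$ of $(\pi_v,\psi_v)$ and $W^\vee$ of $(\pi_v^\vee,\psi_v^{-1})$, the pairing
\[
\langle W,W^\vee\rangle=\int_{F_v^\times}W(\ba(y))W^\vee(\ba(y))\,d^\times y
\]
is $\G(F_v)$-invariant. Let $\otimes W_v$ be the Whittaker function of $f_x$. We choose $f^\vee\in\pi^\vee$, with Whittaker function $\otimes W_v^\vee$, as follows.
\begin{itemize}
\item For $v\nmid p\infty$, $W^\vee_v$ is the newvector.
\item For $v|\infty$, it has weight $-w$, and $W_v^\vee(\ba(y))=y^{(w-w_0)/2}e^{-2\bpi y}$ for $y>0$.
\item For $v|p$, it is $\sw^{-1}\phi_m$, where $\phi_m$ has Kirillov function $\one_{\varpi_v^{-m}\OO_v}\alpha_v\omega_v^{-1}$ and $m$ is large.
\end{itemize}
We will use the functional equation \cite[Theorem 2.18]{JL}. For a generic representation $\rho$ with central character $\omega_\rho$, and a character $\mu$, it reads
\begin{equation}\label{FE}
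\int W(\ba(y)\sw)\,\omega_\rho^{-1}\mu^{-1}(y)\,d^\times y=\gamma(\tfrac12,\rho\otimes\mu,\psi_v)\int W(\ba(y))\,\mu(y)\,d^\times y .
\end{equation}

\begin{lemm}\label{petp}
Let $v|p$, and suppose that $W(\ba(y))=c_\alpha\alpha_v(y)+c_\beta\beta_v(y)$ near $0$. For large $m$,
\[
\langle W,W_v^\vee\rangle=c_\alpha\cdot\omega_v(-1)\,(N\fd_v)^{1/2}\,\zeta_v(1)\,\gamma(0,\alpha_v^2\omega_v^{-1},\psi_v)^{-1},
\]
and the factor multiplying $c_\alpha$ is finite and nonzero.
\end{lemm}

\begin{proof}
Drop the index $v$. By invariance, the pairing equals $\int W(\ba(y)\sw)\alpha\omega^{-1}(y)\,d^\times y$. Apply \eqref{FE} with $\mu=\alpha^{-1}|\cdot|^s$. The $\gamma$-factor is $\gamma(s,1,\psi)\gamma(s,\beta\alpha^{-1},\psi)$, and the integral on the right is $c_\alpha\zeta(s)+O(1)$ near $s=0$. The limit at $s=0$ is $c_\alpha\,\varepsilon(0,1,\psi)\zeta(1)\gamma(0,\beta\alpha^{-1},\psi)$, which is the stated value. It is nonzero because $\alpha\ne\beta$. It is finite because $\alpha/\beta\ne|\cdot|^{-1}$: the refinement of a special representation has $\alpha/\beta=|\cdot|$.
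\end{proof}

So the Petersson pairing with $f^\vee$, over ${\rm PGL}_2(F)\backslash{\rm PGL}_2(\A)$, detects only the $f_x$-component:
\[
\ell_x(I_J(z))=\frac{(I_J(z),f^\vee)}{(f_x,f^\vee)}=\prod_{v\in S}[K_1(N)_v:K_v']\cdot\frac{(\theta\,\Eis,f^\vee)}{(f_x,f^\vee)} .
\]

\subsection{The Rankin--Selberg integral}
Let $S'$ be the union of $S$ and the places above $p\infty$. Put
\[
\Psi_v(s)=\int_{F_v}\int_{F_v^\times}(W_v^\vee W_v^\theta f_v)(\ba(y)\sw\bn(x))\,|y|^{-1}d^\times y\,dx .
\]
For the Tamagawa measure, unfolding \cite[\S19]{Ja} and the Petersson norm formula \cite[Proposition 2.1]{CST} give
\begin{align*}
(\theta\,\Eis_s,f^\vee)&=C'\,\frac{L^{S'}(\frac12+s,\pi\times\sigma_\chi)}{\zeta_F^{S'}(2)}\prod_{v\in S'}\Psi_v(s),\\
(f_x,f^\vee)&=2C'\,\frac{L^{S'}(1,\pi,\ad)}{\zeta_F^{S'}(2)}\prod_{v\in S'}\langle W_v,W_v^\vee\rangle .
\end{align*}
Here $C'$ is the product over $S'$ of the ratios of $dy/|y|$ to $d^\times y$. The unfolding does not require $\theta$ to be cuspidal, because $f^\vee$ is. We have $L(s,\pi\times\sigma_\chi)=L(s,\pi_E\otimes\chi)$. Put $\mathsf Z_v(s)=\Psi_v(s)/\langle W_v,W_v^\vee\rangle$, multiplied by $[K_1(N)_v:K'_v]$ if $v\in S$. Then
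\begin{equation}\label{glob}
\ell_x(I_J(z))=\frac12\Bigl[\frac{L^{S'}(\frac12+s,\pi_E\otimes\chi)}{L^{S'}(1,\pi,\ad)}\prod_{v\in S'}\mathsf Z_v(s)\Bigr]_{s=0}.
\end{equation}

\subsection{Evaluation of the local integrals}
We drop the index $v$ in the proofs.

\begin{lemm}\label{zp}
For $v|p$,
\[
\mathsf Z_v(s)=\kappa_{2,v}^\sm(-1)\,(N\fd_v)^{-1/2}(1-q_v^{-1})\,\frac{\gamma(0,\alpha_v^2\omega_v^{-1},\psi_v)}{\gamma(s,\sigma_{\chi,v}\otimes\alpha_v,\psi_v)} .
\]
\end{lemm}

\begin{proof}
The vector $\phi_m$ is a multiple of $\ba(\varpi^m)\phi_0$. For large $m$ it is therefore fixed by $\sw\bn(x)\sw^{-1}$, for all $x$ in the compact support of $f(\sw\bn(x))$. Hence
\[
\Psi(s)=\int W'(\ba(y)\sw)\,\alpha\omega^{-1}(y)|y|^{s-1}d^\times y,\qquad W'=\int f(\sw\bn(x))\,\bn(x)W^\theta\,dx .
\]
The Kirillov function of $W'$ is $\kappa_1^\sm(y)\varphi(-y)$. Apply \eqref{FE} to $\sigma$, with $\mu=\xi\alpha^{-1}|\cdot|^{-s}$. Since $\kappa_1^\sm\kappa_2^\sm=\alpha$ on units, the integral on the right is $\kappa_2^\sm\xi(-1)$. Since $(\sigma\otimes\mu)^\vee=\sigma_\chi\otimes\alpha|\cdot|^{s-1/2}$, the $\gamma$-factor is $\xi\omega(-1)\gamma(s,\sigma_\chi\otimes\alpha,\psi)^{-1}$. Now divide by the value in Lemma \ref{petp}, with $c_\alpha=1$.
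\end{proof}

\begin{lemm}\label{zinf}
For $v|\infty$,
\[
\mathsf Z_v(0)=(-1)^{\nu_2}\,i^{-k_0-1}\,\frac{L(\frac12,\pi_v\times\sigma_{\chi,v})}{L(1,\pi_v,\ad)} .
\]
\end{lemm}

\begin{proof}
Put $m_\pm=(w\pm|l|+k_0)/2$ and $\Gamma_\C(s)=2(2\bpi)^{-s}\Gamma(s)$. The two $L$-factors are $\Gamma_\C(m_+)\Gamma_\C(m_-)$ and $\bpi^{-1}\Gamma_\C(w)$. The claimed root of unity is $i^{-w_2}$, because $w_2=2\nu_2+k_0+1$.

Suppose first that $j=0$. Then $w_2=w-|l|-1$, and $m=m_-$ in \eqref{finf}. The integrand is invariant under ${\rm SO}(2)$, and $\int(1+x^2)^{-1}dx=\bpi$. So
\[
\Psi(0)=\bpi f(1)\int_0^\infty y^{m_+}e^{-4\bpi y}d^\times y=\bpi\,i^{-w_2}\,2^{-w-1}\,\Gamma_\C(m_+)\Gamma_\C(m_-).
\]
As $\langle W,W^\vee\rangle=2^{-w-1}\Gamma_\C(w)$, the formula follows.

In general, the raising operator kills $W^\vee$. Moving it from $f$ to $W^\theta$ therefore changes the sign of $\Psi(0)$. This move raises $j$ by $1$ and lowers $w_2$ by $2$, so it also changes the sign of $i^{-w_2}$.
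\end{proof}

\begin{lemm}\label{zS}
Let $v\in S$. Put $a_v=1$ if $L(s,\pi_v)=1$, and $a_v=L(1,\pi_v,\ad)^{-1}$ otherwise. Then
\[
\mathsf Z_v(s)=u_v\,a_v\cdot\begin{cases}1&\text{if }v\notin J,\\ \gamma(\frac12+s,\pi_v\times\sigma_{\chi,v},\psi_v)^{-1}&\text{if }v\in J,\end{cases}
\]
where $u_v\in\pm q_v^{\Z/2}$ is constant in the family.
\end{lemm}

\begin{proof}
The measure defining $\Psi$ is right invariant. We may thus replace $\sw\bn(x)$ by the lower unipotent matrix with entry $x$. If $v\notin J$, the integrand is the characteristic function of the set $y\in\OO_v^\times$, $x\in\varpi^n\fd$. So $\Psi(s)$ is the volume of $\varpi^n\fd$.

If $v\in J$, the same holds for the integral formed with $\tilde f$. By Jacquet's functional equation \cite[Theorem 14.8]{Ja}, that integral equals $\pm\gamma(\frac12+s,\pi\times\sigma_\chi,\psi)\Psi(s)$. The sign is a product of values at $-1$ of central characters, so it is constant in the family.

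If $\pi$ is unramified, the index is $q^n(1+q^{-1})$, and $\langle W,W^\vee\rangle=(1+q^{-1})L(1,\pi,\ad)$. Otherwise the index is a power of $q$, and there are three cases. If $L(s,\pi)=1$, then $\langle W,W^\vee\rangle=1$. If $\pi$ is a principal series with exactly one unramified character, then $\langle W,W^\vee\rangle=\zeta(1)=L(1,\pi,\ad)$. If $\pi$ is an unramified twist of the Steinberg representation, then $\langle W,W^\vee\rangle=\zeta(2)=L(1,\pi,\ad)$.
\end{proof}

\subsection{The $p$-adic $L$-function}\label{secL}
By Lemma \ref{tame}, there is an element $P_\ad\in A$ which interpolates the product of the $L(1,\pi_v,\ad)^{-1}$ over the $v\in S$ with $L(s,\pi_v)=1$. Put
\[
P_J=\prod_{v\in S\setminus J}P_v\ \prod_{v\in J}\varepsilon_v^{-1}P_v^*\ \in R[1/p].
\]

\begin{prop}\label{val}
There are constants $u_J\in\OO^\times$ such that, at every admissible triple with $x$ regular,
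\[
P_\ad(x)\,\ell_x(I_J(z))=u_J\,P_J(x,y)\,\cL(x,y).
\]
\end{prop}

\begin{proof}
Insert Lemmas \ref{zp}, \ref{zinf} and \ref{zS} into \eqref{glob}, and compare with \eqref{Lval}. The signs $\kappa^\sm_{2,v}(-1)$ and $(-1)^{\nu_{2,\tau}}$ multiply to $\kappa_2(-1)$, which is constant on a connected space. The other factors left over are $i^{-d}$, the $u_v$, and the square root of the prime-to-$p$ part of $|D_F|$. All of these are constant $p$-adic units.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $c$ and $\Phi_J$ be as in Proposition \ref{proj}, and put $\Phi'_J=u_J^{-1}P_\ad\Phi_J$. By Proposition \ref{val},
\begin{equation}\label{fin}
\Phi'_J(x,y,\kappa)=c(x)\,P_J(x,y)\,\cL(x,y)
\end{equation}
at each admissible triple with $x$ regular and $c(x)\ne0$. The right-hand side does not involve $\kappa$. As in \S\ref{secproj}, the points $(x,y,\kappa,\kappa')$ for which both triples are good are Zariski dense. Hence $\Phi_J'$ is independent of $\kappa$, that is, $\Phi'_J\in R$. By density again,
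\[
\cL_p:=\frac{\Phi_J'}{c\,P_J}\in{\rm Frac}\,R
\]
does not depend on $J$ or on the other choices.

Let $\mathfrak p$ be a prime of height one of $R$, and take $J=\{v\in S:P_v\in\mathfrak p\}$. This set is empty if $p\in\mathfrak p$. By Lemma \ref{tame}, $P_J$ is a unit of $R_{\mathfrak p}$ in all cases. So $c\cL_p\in R_{\mathfrak p}$. As $R$ is normal, we conclude that
\begin{equation}\label{int}
c\,\cL_p\in R .
\end{equation}
Next, take an admissible triple with $x$ regular and $c(x)\ne0$. By Lemma \ref{tame}, there is a $J$ with $P_J(x,y)\ne0$. Then \eqref{fin} gives
\begin{equation}\label{ip}
\cL_p(x,y)=\cL(x,y).
\end{equation}

In the ordinary case, $c$ is an arbitrary nonzero element of $\fC$, and $\fC$ does not vanish at any classical point. So \eqref{int} and \eqref{ip} prove Theorem \ref{A}.

In the finite-slope case, the functions attached to the various affinoids agree on Zariski dense sets, so they glue to a meromorphic function on $\X_\G\times\X_\HH$. By \eqref{int}, every component of its polar divisor is pulled back from $\X_\G$. Let $x_0$ be an \'etale classical point and let $y\in\X_\HH$. Choose polydiscs containing $y$ and, if $(x_0,y)\in\X^{\rm cl,wt}$, a character $\kappa$ that makes the triple admissible. By part 2 of Proposition \ref{proj}, on a neighbourhood of $x_0$ we may take $c(x_0)\ne0$. Then \eqref{int} shows that $\cL_p$ is regular at $(x_0,y)$, and \eqref{ip} gives its value in the interpolation range. This proves Theorem \ref{B}.

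In both theorems, uniqueness follows from the Zariski density of the interpolation points.
\end{proof}

\end{document}
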